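\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{On Recurrence And the van der Corput Property in Countable Groups}}
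\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every countably infinite abelian group contains a set of measurable recurrence that is not a van der Corput set. This answers a question of L\^e about $\F_q[t]$, and extends a theorem of Bourgain from the integers to all countable groups with an infinite abelian section. For any prescribed $s>2$, our sets can be chosen to return every measurable set $A$ to itself with measure at least $\mu(A)^s-o(1)$. We also show that the van der Corput constant of a set with this property is at most $(s-2)/(2s-2)$. Our construction attains this bound in $\Z$, in $\F_2[t]$, and in many other groups. As a case study, we give an explicit example in $\F_q[t]$ consisting of polynomials with four terms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{S}{ets} of recurrence and van der Corput (vdC) sets are two ways of describing the shifts along which a correlation cannot be avoided. Along a set of recurrence, no event of positive probability is disjoint from all of its translates. Along a vdC set, no function with non-zero mean is orthogonal to all of its translates. Taking the function to be an indicator shows that every vdC set is a set of recurrence. This implication, due to Kamae and Mend\`es France \cite{KamMen78}, is the usual spectral route to recurrence theorems, such as those for the squares and the shifted primes.

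Ruzsa asked whether the converse holds in $\Z$, and Bourgain \cite{Bou87} showed that it does not. Mountakis \cite{Mou22} refined Bourgain's set into a set of strong recurrence, answering a question of Bergelson and Lesigne \cite{BerLes08}. Recent work measures the strength of recurrence by an exponent. Informally, a set is $s$-nice if it returns every event $A$ to itself with probability about $\mu(A)^s$ or more. Farhangi and Rodr\'iguez Mart\'in \cite{FarRod26} proved that $2$-nice sets are vdC sets, while Farhangi \cite{Far26} constructed, for every $s>2$, an $s$-nice set of integers that is not a vdC set.

Both notions make sense in any countable group \cite{FarTuc24,Rod24}, and the examples above carry over to groups that contain a copy of $\Z$. Torsion groups are a different matter. The basic case is the additive group of $\F_q[t]$, where the existence of such an example is Problem~9 in L\^e's survey \cite{Le14}. Ackelsberg and Bergelson \cite{AckBer26} recorded it as open in March 2026. Farhangi and Tucker-Drob \cite{FarTuc24} also raised the task of extending Bourgain's construction to a larger class of groups. In comparison, the analogous separation of topological from measurable recurrence, found by K\v{r}\'i\v{z} \cite{Kri87} in $\Z$, is known inside every infinite difference set of integers \cite{Gri21}, and has been announced for all countably infinite abelian groups \cite{LiuWuYanZha26}.

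In this work we solve L\^e's problem for every $q$, and more generally for every countable group in which some subgroup has an infinite abelian quotient. In each such group, and for each $s>2$, we construct an $s$-nice set that is not a vdC set. When the group is abelian, the set may be placed inside $E-E$ for any given infinite set $E$.

Our second result is quantitative. The failure of the vdC property is measured by a constant $\lambda(R)\in[0,1]$, which vanishes exactly for vdC sets. We prove that
\[
\max\set{\lambda(R) ~:~ \text{$R$ is $s$-nice}}=\frac{s-2}{2s-2}
\]
in $\Z$, in $\F_q[t]$ for even $q$, and in every countable abelian group of unbounded exponent. In the other groups that we treat, the supremum is determined up to a factor of $4$. We are not aware of an earlier determination of this quantity, even for $\Z$.

The construction starts from the graphs of Frankl and R\"odl \cite{FraRod87}, which join binary words at one fixed Hamming distance. It is well known that semidefinite bounds overestimate their independence number \cite{KleGoe98}, and gaps of a similar nature in finite abelian groups were studied by Matolcsi and Ruzsa \cite{MatRuz14}. Fixing the distance is a global constraint on a pair of words, and it is what makes a Fourier coefficient take one exact value on all edges. As the dimension grows, however, the constrained pair behaves like a pair with independent coordinates, to which reverse hypercontractivity applies. This way of analyzing Frankl--R\"odl graphs is due to Benabbas, Hatami, and Magen \cite{BenHatMag12} (see also \cite{KauODoTanZho16}). What we add is a way of placing all of these graphs in one group so that a single spectral measure serves them simultaneously, with no loss in the constant, together with a matching upper bound.

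Section~\ref{sec:pre} fixes the definitions and states the one inequality that we quote. Section~\ref{sec:cube} deals with words at a fixed distance. The construction is carried out in Section~\ref{sec:lower}, and the upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:disc} presents the explicit example and lists what remains open. The appendix turns spectral measures into bounded functions on measure-preserving systems.

\section{Preliminaries}
\label{sec:pre}

We write $[n]\eqdef\set{1,\dots,n}$, and $\T$ for the complex unit circle. Throughout, $G$ is a countable discrete group with identity $e$. A \emph{system} $(X,\mu,T)$ is a measure-preserving action $(T_g)_{g\in G}$ on a probability space $(X,\mu)$.

\begin{definition}
A set $R\subseteq G\setminus\set{e}$ is a \emph{set of recurrence} if for every system and every measurable $A$ with $\mu(A)>0$, some $h\in R$ satisfies $\mu(A\cap T_hA)>0$. For $s\geq 2$, the set $R$ is \emph{$s$-nice} if for every system, every measurable $A$, and every $\epsilon>0$, infinitely many $h\in R$ satisfy
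\[
\mu(A\cap T_hA)>\mu(A)^s-\epsilon.
\]
\end{definition}

An $s$-nice set is clearly a set of recurrence. By Furstenberg's correspondence principle, a set of recurrence in an abelian group is \emph{intersective}: it meets $B-B$ for every set $B$ of positive upper Banach density.

\begin{definition}
The \emph{van der Corput constant} of $R\subseteq G\setminus\set{e}$ is
\[
\lambda(R)\eqdef\sup\set{\norm{Pv}^2 ~:~ \norm{v}=1,\ \ip{U_hv,v}=0 \text{ for all } h\in R}.
\]
The supremum is over all unitary representations $U$ of $G$ and all vectors $v$ in their Hilbert spaces, and $P$ is the orthogonal projection onto the $U$-invariant vectors. We call $R$ a \emph{vdC set} if $\lambda(R)=0$.
\end{definition}

This is the form of the definition known as operatorial recurrence. Another form asks that every \emph{bounded} function on a system which is orthogonal to its translates by $R$ has mean zero. For amenable groups the latter is equivalent to the classical definition through uniform distribution \cite{FarTuc24,Rod24}, and the two forms agree in all countably infinite groups \cite{FarRod26}. Our examples will violate both forms directly.

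Let $\Gamma$ be a countable abelian group, written additively, and let $\widehat{\Gamma}$ be its compact dual group. For a probability measure $\sigma$ on $\widehat{\Gamma}$ we put
\[
\widehat{\sigma}(\gamma)\eqdef\int\chi(\gamma)\dd\sigma(\chi),\qquad \gamma\in\Gamma.
\]
The next lemma is a standard construction, and its proof is deferred to the appendix.

\begin{lemma}
\label{lem:witness}
Let $H$ be a subgroup of $G$, let $\pi:H\to\Gamma$ be a homomorphism, and let $R\subseteq H$. Suppose that $c>0$ and that a probability measure $\sigma$ on $\widehat{\Gamma}$ satisfies $\widehat{\sigma}(\pi(h))=-c$ for all $h\in R$. Then $e\notin R$, and there are a system $(X,\mu,T)$ for $G$ and a bounded function $f$ on $X$ such that
\[
\norm{f}_2=1,\qquad \abs{\int f\dd\mu}^2=\frac{c}{1+c},\qquad \int (f\circ T_h)\,\overline{f}\dd\mu=0\quad\text{for all } h\in R.
\]
In particular, $\lambda(R)\geq c/(1+c)$.
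\end{lemma}

\begin{definition}
An \emph{abelian section} of $G$ is an abelian quotient of a subgroup of $G$.
\end{definition}

\begin{example}
Every infinite abelian group, and every group with an element of infinite order, has an infinite abelian section. So does every infinite locally finite group, since it has an infinite abelian subgroup \cite{HalKul64}.
\end{example}

Finally, we recall the reverse hypercontractive inequality, in its two-function form with equal exponents.

\begin{theorem}[\cite{Bor82,MosODoRegSteSud06}]
\label{th:reverse}
Let $0<\rho<1$. Let $x$ be uniform in $\set{\pm1}^n$, and let $y$ be obtained from $x$ by flipping each coordinate independently with probability $(1-\rho)/2$. Then for all $f,g:\set{\pm1}^n\to[0,\infty)$,
\[
\E[f(x)g(y)]\geq\left(\E\big[f^{1-\rho}\big]\,\E\big[g^{1-\rho}\big]\right)^{1/(1-\rho)}.
\]
\end{theorem}

\section{Words at a Fixed Distance}
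\label{sec:cube}

Fix $0<\rho<1$, and let $\theta\eqdef(1+\rho)/2$. For $n\in\N$, let $d_n$ be the least odd positive integer for which
\begin{equation}
\label{eq:rhon}
\rho_n\eqdef\frac{2(d_n+1)}{n+1}-1>\rho.
\end{equation}
Then $d_n/n\to\theta$, so there is $n_0$ such that $d_n<n$ for all $n\geq n_0$. We consider only such $n$.

\begin{definition}
Let $V_n\eqdef\set{\pm1}^n$. Two words $x,y\in V_n$ are \emph{adjacent}, denoted $x\sim y$, if their Hamming distance is $d_n$ or $d_n+1$. The \emph{extension} of $x\in V_n$ is
\[
\overline{x}\eqdef(x_1,\dots,x_n,\,x_1x_2\cdots x_n)\in\set{\pm1}^{n+1}.
\]
\end{definition}

Since $d_n$ is odd, the extensions of adjacent words always differ in exactly $d_n+1$ positions. Hence
\begin{equation}
\label{eq:exact}
\frac{1}{n+1}\sum_{\ell=1}^{n+1}\overline{x}_\ell\,\overline{y}_\ell=-\rho_n\qquad\text{whenever } x\sim y.
\end{equation}

Define a random adjacent pair $(x,y)$ as follows. Draw $x$ uniformly from $V_n$, draw $D$ uniformly from $\set{d_n,d_n+1}$, and flip a uniformly random set $J$ of $D$ coordinates of $x$ to obtain $y$. We denote the corresponding expectation by $\E_{x\sim y}$. The following is a version of the density Frankl--R\"odl theorem of \cite{BenHatMag12}. We prove it because we need the exact exponent and the leading constant $1$.

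\begin{lemma}
\label{lem:cube}
There is a sequence $\epsilon_n\to0$, depending only on $\rho$, such that every $f:V_n\to\set{0,1}$ satisfies
\[
\E_{x\sim y}[f(x)f(y)]\geq(\E f)^{2/(1-\rho)}-\epsilon_n.
\]
\end{lemma}

\begin{IEEEproof}
For a uniformly random $D$-subset $J$ of $[n]$, and $0\leq k\leq n$, let
\[
\beta_{n,D}(k)\eqdef\E\big[(-1)^{\abs{J\cap[k]}}\big],\qquad
\beta_n(k)\eqdef\frac{\beta_{n,d_n}(k)+\beta_{n,d_n+1}(k)}{2}.
\]
Expanding $f$ in the Walsh basis gives
\[
\E_{x\sim y}[f(x)f(y)]=\sum_{S\subseteq[n]}\beta_n(\abs{S})\,\widehat{f}(S)^2.
\]
If instead $y'$ is obtained from $x$ by flipping each coordinate independently with probability $\theta$, then
\[
\E[f(x)f(y')]=\sum_{S\subseteq[n]}(-\rho)^{\abs{S}}\,\widehat{f}(S)^2\geq(\E f)^{2/(1-\rho)}.
\]
The inequality is Theorem~\ref{th:reverse} for the pair $(x,-y')$ and the function $g(z)=f(-z)$, where we used $f^{1-\rho}=f$. Since $\sum_S\widehat{f}(S)^2\leq1$, it suffices to show that
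\[
\epsilon_n\eqdef\max_{0\leq k\leq n}\abs{\beta_n(k)-(-\rho)^k}
\]
tends to $0$.

Fix $L\in\N$, and let $D\in\set{d_n,d_n+1}$. The joint law of the membership in $J$ of $2L$ distinct positions does not depend on the positions. As $n\to\infty$, it converges to that of $2L$ independent $\mathrm{Bernoulli}(\theta)$ variables. We consider three ranges of $k$. In each of them the $o(1)$ terms are uniform in $k$.

If $k\leq L$, this convergence gives $\beta_{n,D}(k)=(-\rho)^k+o(1)$.

If $k\geq n-L$, passing to the complement of $[k]$ gives
\[
\beta_{n,D}(k)=(-1)^D\beta_{n,D}(n-k)=(-1)^D(-\rho)^{n-k}+o(1).
\]
The two values of $D$ have opposite parities, so $\beta_n(k)=o(1)$. In this range we also have $\rho^k=o(1)$.

If $L<k<n-L$, consider the disjoint pairs $\set{j,k+j}$ for $j\in[L]$. Say that $J$ \emph{splits} a pair if it contains exactly one of its elements. On the sets $J$ that split some pair, exchange the two elements of the first split pair. This is an involution that preserves $\abs{J}$ and changes the parity of $\abs{J\cap[k]}$. Therefore,
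\[
\abs{\beta_{n,D}(k)}\leq\bP(\text{$J$ splits no pair})=\big(1-2\theta(1-\theta)\big)^L+o(1).
\]
In this range $\rho^k\leq\rho^L$.

Together, the three cases give
\[
\limsup_{n\to\infty}\epsilon_n\leq\big(1-2\theta(1-\theta)\big)^L+\rho^L,
\]
and we finish by letting $L\to\infty$.
\end{IEEEproof}

\section{Recurrence Without The van der Corput Property}
\label{sec:lower}

We now label the words of all the cubes $V_n$ by group elements, and let $R$ consist of the differences along adjacent pairs. Lemma~\ref{lem:cube} gives recurrence for any labeling. To defeat the vdC property, the labels must be independent enough for characters to imitate arbitrary signs. How well this can be done depends on torsion.

\begin{definition}
Let $E$ be an infinite subset of a countable abelian group $\Gamma$. Let $m(E)$ be the least $m\in\N$ such that $\gamma\mapsto m\gamma$ is constant on some infinite subset of $E$, and let $m(E)\eqdef\infty$ if there is no such $m$. Define
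\[
\kappa(E)\eqdef
\begin{cases}
\cos(\pi/m(E)) & \text{if $m(E)$ is finite and odd,}\\
1 & \text{otherwise.}
\end{cases}
\]
\end{definition}

Since $m(E)\geq2$, we always have $\kappa(E)\geq\frac12$. The next lemma uses the classical method of Riesz products and independent sets (see \cite{Rud62}).

\begin{lemma}
\label{lem:signs}
Let $E\subseteq\Gamma$ be infinite, and let $r_1,r_2,\ldots$ be real numbers with $0<r_i<\kappa(E)$. There exist $\gamma_1,\gamma_2,\ldots\in E$ with the following property. For every $N\in\N$ and every $\xi\in\set{\pm1}^N$, some probability measure $\sigma_\xi$ on $\widehat{\Gamma}$ satisfies
\begin{equation}
\label{eq:signs}
\widehat{\sigma_\xi}(\gamma_i-\gamma_j)=r_ir_j\,\xi_i\xi_j\qquad\text{for all distinct } i,j\in[N].
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $m=m(E)$. By definition, the map $\gamma\mapsto k\gamma$ is finite-to-one on $E$ for every integer $1\leq k<m$.

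Assume first that $m<\infty$. Choose an infinite $E'\subseteq E$ on which $m\gamma$ is constant, and fix $\gamma_0\in E'$. Every element of $E'-\gamma_0$ is annihilated by $m$. We pick $\delta_1,\delta_2,\ldots\in E'-\gamma_0$ inductively, so that
\[
k\delta_i\notin\ip{\delta_1,\dots,\delta_{i-1}}\qquad\text{for } 1\leq k<m.
\]
This is possible because the subgroup on the right is finite, so only finitely many choices are excluded. Each $\delta_i$ then has order $m$, and the cyclic groups $\ip{\delta_i}$ form a direct sum. Characters of a subgroup extend to $\Gamma$. Hence, for any $m$th roots of unity $\zeta_1,\dots,\zeta_N$, we may fix a character $\chi\in\widehat{\Gamma}$ with $\chi(\delta_i)=\zeta_i$ for all $i\in[N]$.

The convex hull of the $m$th roots of unity contains the interval $[-\kappa(E),1]$. Indeed, $-1$ is a root when $m$ is even, and $-\cos(\pi/m)$ is the midpoint of two conjugate roots when $m$ is odd. We may thus take $\zeta_1,\dots,\zeta_N$ to be independent random roots with $\E[\zeta_i]=r_i\xi_i$. Let $\sigma_\xi$ be the law of the corresponding character, and put $\gamma_i\eqdef\gamma_0+\delta_i$. For $i\neq j$ we get $\widehat{\sigma_\xi}(\gamma_i-\gamma_j)=\E[\zeta_i\overline{\zeta_j}]=r_ir_j\xi_i\xi_j$.

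Now assume that $m=\infty$. Choose integers $K_i\geq2$ with $1-1/K_i\geq r_i$. The Fej\'er kernel $\sum_{\abs{k}<K_i}(1-\abs{k}/K_i)z^k$ is non-negative on $\T$. A suitable convex combination of it with the constant $1$ is a polynomial
\[
Q_i(z)=\sum_{\abs{k}<K_i}q_{i,k}z^k\geq0\quad(z\in\T),\qquad q_{i,0}=1,\qquad q_{i,1}=q_{i,-1}=r_i.
\]
Pick $\gamma_i\in E$ inductively, so that for $1\leq k\leq K_i$ the element $k\gamma_i$ lies outside the finite symmetric set
\[
\Big\{\sum_{j<i}k_j\gamma_j ~:~ \abs{k_j}\leq K_j\Big\}.
\]
Again, only finitely many choices are excluded. By considering the last non-zero coefficient, we see that
\begin{equation}
\label{eq:diss}
\sum_{i\in[N]}k_i\gamma_i=0\ \text{ and }\ \abs{k_i}\leq K_i\text{ for all } i\quad\Longrightarrow\quad k_1=\dots=k_N=0.
\end{equation}
Let $\sigma_\xi$ have the non-negative density $\prod_{i\in[N]}Q_i(\xi_i\chi(\gamma_i))$ with respect to the Haar probability measure on $\widehat{\Gamma}$. The Haar integral of $\chi(\gamma)$ is $1$ if $\gamma=0$, and is $0$ otherwise. Expand the product, indexing its terms by $(k_1,\dots,k_N)$ with $\abs{k_i}<K_i$. By \eqref{eq:diss}, only the zero vector contributes to the total mass, which is therefore $1$. Likewise, the only term that contributes to $\widehat{\sigma_\xi}(\gamma_i-\gamma_j)$ has $k_i=-1$, $k_j=1$, and all other entries zero. Its coefficient is $r_ir_j\xi_i\xi_j$.
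\end{IEEEproof}

The two lemmas combine into the main theorem.

\begin{theorem}
\label{th:main}
Let $H$ be a subgroup of a countable group $G$, and let $\pi:H\to\Gamma$ be a homomorphism to a countable abelian group. Let $E\subseteq H$ be such that $\pi(E)$ is infinite, and put $\kappa\eqdef\kappa(\pi(E))$. Then for every $s>2$ there is an $s$-nice set $R\subseteq EE^{-1}\setminus\set{e}$ with
\[
\lambda(R)\geq\frac{\kappa^2(s-2)}{s+\kappa^2(s-2)}\geq\frac{s-2}{5s-2}>0.
\]
In particular, $R$ is a set of recurrence and is not a vdC set.
\end{theorem}

\begin{IEEEproof}
Put $\rho\eqdef1-2/s$, so that $2/(1-\rho)=s$, and put $c\eqdef\kappa^2\rho$. We use the notation of Section~\ref{sec:cube}. For $n\geq n_0$ and $x\in V_n$, let
\[
r_x\eqdef\kappa\sqrt{\rho/\rho_n}.
\]
By \eqref{eq:rhon}, $0<r_x<\kappa$. Enumerate the disjoint union $\bigcup_{n\geq n_0}V_n$ in order of increasing $n$, and apply Lemma~\ref{lem:signs} to $\pi(E)$ and the numbers $r_x$. We obtain elements $\gamma_x\in\pi(E)$. Choose $g_x\in E$ with $\pi(g_x)=\gamma_x$, and define
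\[
R_n\eqdef\set{g_xg_y^{-1} ~:~ x,y\in V_n,\ x\sim y},\qquad R\eqdef\bigcup_{n\geq n_0}R_n.
\]

We begin with the bound on $\lambda(R)$. Fix $M\geq n_0$. For each $n_0\leq n\leq M$, draw $\ell_n$ uniformly from $[n+1]$, and set $\xi_x\eqdef\overline{x}_{\ell_n}$ for all $x\in V_n$. Let $\sigma^{(M)}$ be the average of the measures $\sigma_\xi$ over these finitely many choices. If $n\leq M$ and $x,y\in V_n$ are adjacent, then \eqref{eq:signs} and \eqref{eq:exact} give
\[
\widehat{\sigma^{(M)}}(\gamma_x-\gamma_y)=\frac{\kappa^2\rho}{\rho_n}\cdot\frac{1}{n+1}\sum_{\ell=1}^{n+1}\overline{x}_\ell\,\overline{y}_\ell=-c.
\]
The right-hand side depends on neither $n$ nor $M$. Since $\widehat{\Gamma}$ is compact and metrizable, a subsequence of $(\sigma^{(M)})$ converges weakly to a probability measure $\sigma$, and $\widehat{\sigma}(\pi(h))=-c$ for all $h\in R$. By Lemma~\ref{lem:witness}, $e\notin R$ and
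\[
\lambda(R)\geq\frac{c}{1+c}=\frac{\kappa^2(s-2)}{s+\kappa^2(s-2)}.
\]
This expression increases with $\kappa$, and equals $(s-2)/(5s-2)$ at $\kappa=\frac12$.

Next, we note that the sets $R_n$ are pairwise disjoint. Otherwise $\gamma_x-\gamma_y=\gamma_{x'}-\gamma_{y'}$ for four distinct words. By \eqref{eq:signs}, this forces $r_xr_y\xi_x\xi_y=r_{x'}r_{y'}\xi_{x'}\xi_{y'}$ for every choice of signs. That is impossible, since changing $\xi_x$ changes only the left-hand side.

It remains to show that $R$ is $s$-nice. Let $(X,\mu,T)$ be a system, let $A\subseteq X$ be measurable, and let $n\geq n_0$. For $\omega\in X$, define $f_\omega:V_n\to\set{0,1}$ by $f_\omega(x)\eqdef\one_A(T_{g_x}\omega)$. Then
\begin{align*}
\E_{x\sim y}\big[\mu(A\cap T_{g_xg_y^{-1}}A)\big]
&\stackrel{(a)}{=}\int\E_{x\sim y}[f_\omega(x)f_\omega(y)]\dd\mu(\omega)\\
&\stackrel{(b)}{\geq}\int(\E f_\omega)^s\dd\mu(\omega)-\epsilon_n\\
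&\stackrel{(c)}{\geq}\mu(A)^s-\epsilon_n.
\end{align*}
Here $(a)$ holds because $T_{g_x}$ maps $T_{g_x}^{-1}A\cap T_{g_y}^{-1}A$ onto $A\cap T_{g_xg_y^{-1}}A$. Step $(b)$ is Lemma~\ref{lem:cube}, and $(c)$ is Jensen's inequality together with $\int\E f_\omega\dd\mu(\omega)=\mu(A)$. Thus, some $h_n\in R_n$ satisfies $\mu(A\cap T_{h_n}A)\geq\mu(A)^s-\epsilon_n$. The elements $h_n$ are distinct and $\epsilon_n\to0$, so $R$ is $s$-nice.
\end{IEEEproof}

Taking $E=H$ for the first assertion, and $H=\Gamma=G$ for the second, we obtain the following.

\begin{corollary}
\label{cor:all}
Every countable group with an infinite abelian section contains, for every $s>2$, an $s$-nice set that is not a vdC set. If $G$ is a countable abelian group and $E\subseteq G$ is infinite, such a set can be found inside $E-E$. In particular, every countably infinite abelian group, including $\F_q[t]$ for every prime power $q$, contains an intersective set that is not a vdC set.
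\end{corollary}

\section{Upper Bound on the van der Corput Constant}
\label{sec:upper}

In this section we show that a positive vdC constant always costs something in the recurrence exponent. The test events are far tails of a Gaussian process. For $s=2$ the bound below says that $2$-nice sets are vdC sets, which is contained in \cite{FarRod26}.

\begin{proposition}
\label{prop:upper}
Let $G$ be any countable group, and let $s\geq2$. Every $s$-nice set $R\subseteq G\setminus\set{e}$ satisfies
\[
\lambda(R)\leq\frac{s-2}{2s-2}.
\]
\end{proposition}

\begin{IEEEproof}
Let $U$ be a unitary representation and $v$ a unit vector with $\ip{U_hv,v}=0$ for all $h\in R$. Put $\lambda\eqdef\norm{Pv}^2$. Since $R$ is non-empty, $v$ is not invariant, so $\lambda<1$. Let
\[
w\eqdef\frac{v-Pv}{\sqrt{1-\lambda}},\qquad c\eqdef\frac{\lambda}{1-\lambda}.
\]
Then $w$ is a unit vector, and $\ip{U_gv,v}=\lambda+(1-\lambda)\ip{U_gw,w}$ for all $g\in G$. Hence $\ip{U_hw,w}=-c$ for all $h\in R$, and in particular $c\leq1$.

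Let $(Z_g)_{g\in G}$ be the centered real Gaussian process with covariance $\E[Z_gZ_{g'}]=\re\ip{U_gw,U_{g'}w}$. Its law $\mu$ is invariant under the action $(T_gZ)_u\eqdef Z_{g^{-1}u}$. For $\tau>0$, let $A_\tau\eqdef\set{Z_e>\tau}$, so that $T_hA_\tau=\set{Z_h>\tau}$. For $h\in R$, the variable $Z_e+Z_h$ has variance $2(1-c)$. If $c=1$, then $\mu(A_\tau\cap T_hA_\tau)=0$ for all $h\in R$, which contradicts recurrence. So $c<1$, and
\[
\mu(A_\tau\cap T_hA_\tau)\leq\bP(Z_e+Z_h>2\tau)\leq\exp\left(-\frac{\tau^2}{1-c}\right)\qquad\text{for all } h\in R.
\]
Since $R$ is $s$-nice, it follows that $\mu(A_\tau)^s\leq\exp(-\tau^2/(1-c))$. On the other hand, $\mu(A_\tau)=\exp(-(\frac12+o(1))\tau^2)$ as $\tau\to\infty$. Comparing exponents gives $s/2\geq1/(1-c)$, that is, $c\leq1-2/s$. Therefore,
\[
\lambda=\frac{c}{1+c}\leq\frac{s-2}{2s-2}.
\]
\end{IEEEproof}

When $\kappa=1$, this bound coincides with the one in Theorem~\ref{th:main}.

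\begin{theorem}
\label{th:sharp}
Let $G$ be a countable group with an abelian section that has unbounded exponent, or has infinitely many elements of order $2$. Then for every $s>2$,
\[
\max\set{\lambda(R) ~:~ \text{$R\subseteq G\setminus\set{e}$ is $s$-nice}}=\frac{s-2}{2s-2}.
\]
A set that attains the maximum is not $s'$-nice for any $2\leq s'<s$.
\end{theorem}

\begin{IEEEproof}
Let $\pi:H\to\Gamma$ be the quotient map onto the section. By Theorem~\ref{th:main} and Proposition~\ref{prop:upper}, it suffices for the first assertion to find an infinite $E_0\subseteq\Gamma$ with $\kappa(E_0)=1$, since we may then take $E=\pi^{-1}(E_0)$.

If $\Gamma$ has infinitely many elements of order $2$, let $E_0$ be the set of these elements. Then $m(E_0)=2$.

If $\Gamma$ has unbounded exponent, then $k\Gamma$ is infinite for every $k\in\N$. We may thus choose $\gamma_1,\gamma_2,\ldots\in\Gamma$ with $i!\,\gamma_i\neq i!\,\gamma_j$ whenever $j<i$. It follows that $k\gamma_i\neq k\gamma_j$ whenever $j<i$ and $1\leq k\leq i$. Multiplication by any fixed $k\in\N$ is therefore finite-to-one on $E_0\eqdef\set{\gamma_1,\gamma_2,\ldots}$, and $m(E_0)=\infty$.

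The last assertion follows from Proposition~\ref{prop:upper}, because $(s-2)/(2s-2)$ is strictly increasing in $s$.
\end{IEEEproof}

\begin{remark}
\label{rem:three}
Theorem~\ref{th:sharp} does not hold for all infinite abelian groups. Suppose that $G$ has exponent $3$ and that $h\in R$. With $w$ and $c$ as in the proof of Proposition~\ref{prop:upper},
\[
0\leq\norm{w+U_hw+U_h^2w}^2=3-6c.
\]
Hence $\lambda(R)\leq\frac13$, which is smaller than $(s-2)/(2s-2)$ when $s>4$.
\end{remark}

\section{Discussion}
\label{sec:disc}

For a countable group $G$ with an infinite abelian section, and for $s>2$, Theorem~\ref{th:main} and Proposition~\ref{prop:upper} give
\[
\frac{s-2}{5s-2}\leq\sup\set{\lambda(R) ~:~ \text{$R$ is $s$-nice}}\leq\frac{s-2}{2s-2}.
\]
The two ends differ by a factor of less than $4$, and the upper end is the exact value in the groups of Theorem~\ref{th:sharp}. For $G=\Z$ this recovers the existence results of \cite{Bou87,Mou22,Far26}, now with the largest possible vdC constant and inside any infinite difference set. Since our sets are symmetric, $R\cap\N$ has the same properties. The range $s>2$ cannot be extended in any group.

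If one gives up the optimal exponent and constant, L\^e's problem has a much more explicit solution, which we present as a case study. Its recurrence comes from the H\"older argument behind the matrix inequality of Atkinson, Watterson, and Moran \cite{AtkWatMor60}, and Theorem~\ref{th:reverse} is not needed.

\begin{proposition}
\label{prop:explicit}
Let $q$ be a power of a prime $p$. In the additive group of $\F_q[t]$, the set
\[
R\eqdef\set{t^{2i}+t^{2j+1}-t^{2k}-t^{2k+1} ~:~ i,j,k\in\N\text{ distinct}}
\]
is $3$-nice and is not a vdC set. More precisely, $\lambda(R)\geq\frac{1}{28}$ if $p=2$, and $\lambda(R)\geq\frac{1}{217}$ if $p$ is odd.
\end{proposition}

\begin{IEEEproof}
Write $a_i\eqdef t^{2i}$, $b_i\eqdef t^{2i+1}$, and $h_{ijk}\eqdef a_i+b_j-a_k-b_k$. Fix a system and a measurable set $A$. Let $I\subseteq\N$ have $n$ elements, and let all averages over $i,j,k$ be uniform on $I$. Define
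\[
u(\omega)\eqdef\E_i\big[\one_A(T_{-a_i}\omega)\big],\qquad
v(\omega)\eqdef\E_k\big[\one_A(T_{-a_k-b_k}\omega)\big],\qquad
w_j(\omega)\eqdef\one_A(T_{-a_j}\omega).
\]
Then $\E_j[w_j]=u$ and $\E_j[w_j\circ T_{-b_j}]=v$. Wherever $w_j=1$, both $u$ and $v\circ T_{b_j}$ are positive. With the convention $0/0=0$, we get
\[
\E_j\int\frac{w_j}{u}\dd\mu\leq1,\qquad
\E_j\int\frac{w_j}{v\circ T_{b_j}}\dd\mu=\E_j\int\frac{w_j\circ T_{-b_j}}{v}\dd\mu\leq1.
\]
H\"older's inequality with three equal exponents now gives
\[
\mu(A)^3=\left(\E_j\int w_j\dd\mu\right)^3
\leq\E_j\int w_j\,u\,(v\circ T_{b_j})\dd\mu
\leq\E_j\int u\,(v\circ T_{b_j})\dd\mu
=\E_{i,j,k}\big[\mu(A\cap T_{h_{ijk}}A)\big].
\]
The indices $i,j,k$ fail to be distinct with probability at most $3/n$. Hence some distinct $i,j,k\in I$ satisfy $\mu(A\cap T_{h_{ijk}}A)\geq\mu(A)^3-3/n$. Letting $I$ run through disjoint sets of growing size shows that $R$ is $3$-nice.

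For the vdC constant, let $\Gamma$ be the subgroup generated by all the $a_i$ and $b_i$. These elements form a basis of $\Gamma$ over $\F_p$. Let $(\zeta,\zeta')$ be a random pair of $p$th roots of unity whose density with respect to the uniform distribution is
\[
1+\tfrac13\re(\zeta+\zeta'-\zeta\zeta')\geq0.
\]
Orthogonality of characters gives $\E[\zeta]=\E[\zeta']=\alpha$ and $\E[\overline{\zeta\zeta'}]=-\alpha$, where $\alpha=\frac13$ if $p=2$ and $\alpha=\frac16$ otherwise. Let $\sigma$ be the law of the character $\chi\in\widehat{\Gamma}$ for which the pairs $(\chi(a_i),\chi(b_i))$ are independent copies of $(\zeta,\zeta')$. For distinct $i,j,k$ we have $\widehat{\sigma}(h_{ijk})=-\alpha^3$. Lemma~\ref{lem:witness} yields $\lambda(R)\geq\alpha^3/(1+\alpha^3)$, as claimed.
\end{IEEEproof}

\begin{example}
Take $G=\F_2[t]$ and $s=3$. The explicit set of Proposition~\ref{prop:explicit} has $\lambda(R)\geq\frac1{28}$. Theorem~\ref{th:sharp} provides a $3$-nice set with $\lambda(R)=\frac14$, and shows that no $3$-nice set does better.
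\end{example}

Two questions are left open. The first is the exact value of the supremum above in groups such as $\F_q[t]$ with $q$ odd, where Remark~\ref{rem:three} shows that the answer can depend on the characteristic. The second is whether recurrence and the vdC property differ in infinite groups that have no infinite abelian section, such as Tarski monsters. Our construction does not apply to them.

\appendices
\section{From Spectral Measures to Bounded Functions}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:witness}]
Since $\widehat{\sigma}(0)=1\neq-c$, we have $e\notin R$. Choose a representative $u$ of each left coset $uH$ in $G$, with $e$ representing $H$. Independently for each $u$, draw $\chi_u$ according to $\sigma$ and, independently of it, a uniform $z_u\in\T$. Define a random function $Z:G\to\T$ by
\[
Z(uh)\eqdef z_u\,\chi_u(\pi(h)),\qquad h\in H.
\]
For any $h_0\in H$, the pair $(z_u\chi_u(\pi(h_0)),\chi_u)$ has the same law as $(z_u,\chi_u)$. So the law $\mu$ of $Z$ on $X\eqdef\T^G$ does not depend on the choice of representatives. Left multiplication carries one system of representatives to another, and therefore $\mu$ is invariant under the action $(T_gZ)(g')\eqdef Z(g^{-1}g')$.

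Each $Z(g)$ has mean $0$ and modulus $1$. Thus the bounded function
\[
f(Z)\eqdef\frac{Z(e)+\sqrt{c}}{\sqrt{1+c}}
\]
has $\norm{f}_2=1$ and $\abs{\int f\dd\mu}^2=c/(1+c)$. For $h\in R$,
\[
\int(f\circ T_h)\,\overline{f}\dd\mu
=\frac{\E\big[Z(h^{-1})\overline{Z(e)}\big]+c}{1+c}
=\frac{\overline{\widehat{\sigma}(\pi(h))}+c}{1+c}=0.
\]
Finally, consider the representation $U_gF\eqdef F\circ T_g^{-1}$ on $L^2(\mu)$. The inner product $\ip{U_hf,f}$ is the complex conjugate of the last integral, so it vanishes for $h\in R$. Constant functions are invariant, and so $\norm{Pf}^2\geq\abs{\int f\dd\mu}^2$. It follows that $\lambda(R)\geq c/(1+c)$.
\end{IEEEproof}

\end{document}
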